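\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\C{\mathscr C}\def\L{\mathscr L}\def\D{\mathscr D}\def\PP{\mathscr P_2^{\mathscr C}}
\def\d{\mathrm d}\def\e{\mathrm e}\def\<{\langle}\def\>{\rangle}
\def\si{\sigma}\def\vv{\varepsilon}
\DeclareMathOperator{\lip}{lip}

\title{\bf Nonlinear Fokker--Planck Equations on Path Space:\\ the Sharp H\"older Range for Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Fokker--Planck equation $\partial_t\mu(t)=L_{t,\mu_t}^*\mu_t$ for probability measures on $C([-r_0,0];\R^d)$, with coefficients that are Lipschitz in the measure for the distance $\W_2$. In the directions where the noise is non-degenerate, the noise coefficient is only $\alpha$-H\"older and the drift only $\beta$-H\"older in the path. We prove that martingale solutions are unique for all such coefficients if and only if
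$$\alpha>\tfrac12\quad\text{and}\quad\beta\ge\tfrac12.$$
In this range we also prove existence and $\W_2$-stability, with the optimal exponent $\alpha\wedge\beta$ when $\beta>\frac12$. The main tool is a Lipschitz estimate, in $\W_2$ on path space, for the law of a path dependent SDE as a function of its H\"older coefficients.
\end{abstract}

\section{Introduction}

The time marginals of a solution to
$$\d X(t)=b(t,X(t))\d t+\si(t,X(t))\d W(t)$$
solve a linear Fokker--Planck--Kolmogorov equation (FPKE). If $\si\si^*$ is uniformly elliptic, very little regularity is needed to determine the law of $X$, see \cite{SV}. When the coefficients also depend on the law $\L_{X(t)}$, the FPKE is nonlinear. Under suitable conditions on this dependence, any positive H\"older exponent in space still suffices, see \cite{CF,PR}. Without ellipticity, uniqueness can fail for exponents arbitrarily close to one \cite{BNP}.

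For systems with memory, Huang, R\"ockner and Wang \cite{HRW} introduced a nonlinear FPKE on path space. It corresponds to the path-distribution dependent SDE
\begin{equation}\label{SDE}
\d X(t)=b(t,X_t,\L_{X_t})\d t+\si(t,X_t,\L_{X_t})\d W(t),\qquad X_t:=X(t+\cdot)|_{[-r_0,0]}.
\end{equation}
Their Theorem 2.1 gives existence, uniqueness and $\W_2$-stability of martingale solutions when $\si$ is Lipschitz and $b$ is monotone. Later papers treat other Wasserstein distances \cite{BRW}, singular dependence on the present state and infinite memory \cite{H,WYZ}, and one-dimensional equations of Yamada--Watanabe type \cite{HW}. To our knowledge, none of them allows a noise coefficient that depends on the law and is merely H\"older in the whole path.

The closest result of that kind is distribution free. Kulik and Scheutzow \cite{KS} proved weak well-posedness of non-degenerate delay equations with $\alpha$-H\"older $\si$, $\alpha>\frac12$, by a generalized coupling. Such a coupling controls the law by a power less than one of the change in the coefficients, which is too weak for a fixed point argument in the law.

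Here we determine the H\"older exponents for which the nonlinear equation is well posed, including both endpoints. The assumptions of \cite[Theorem 2.1]{HRW} are a special case of ours.

The idea of the proof is as follows. Changing $\si$ by $h$ is the limit, as $k\to\infty$, of adding the drift $2^k\int_0^t\e^{-2^k(t-s)}h\,\d W(s)$. This drift has size $2^{k/2}$, but we show that its effect on the law stays bounded. To do so we split $\si$ into dyadic pieces and damp each piece at its own rate. This turns the H\"older equation into a Girsanov transform of a Lipschitz one, and a finite bootstrap then removes the factor $2^{k/2}$. Damping at a single rate is the device of \cite{HMS,KS}. We also use Bismut's integration by parts argument and Kuwada's duality argument \cite{K}.

Section 2 gives the framework and the main results. Section 3 proves the estimate for distribution free equations, Section 4 applies it to \eqref{SDE}, and Section 5 constructs the counterexamples.

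\section{Nonlinear FPKEs on path space with H\"older coefficients}

Fix $r_0>0$ and let $\C=C([-r_0,0];\R^d)$, with the uniform norm $\|\cdot\|_\infty$. Let $\PP$ be the set of probability measures on $\C$ with finite second moment. We write $\W_p$ for the $L^p$-Wasserstein distance over $\C$, and $\W_{2,T}$ for the $L^2$-Wasserstein distance over $C([-r_0,T];\R^d)$, again for the uniform norm. Matrices carry the Hilbert--Schmidt norm $|\cdot|$.

Given measurable maps $b,\si$ from $\R_+\times\C\times\PP$ to $\R^d$ and $\R^d\otimes\R^d$, put
$$(L_{t,\mu}f)(\xi)=\tfrac12{\rm tr}\big[(\si\si^*)(t,\xi,\mu)\nabla^2f(\xi(0))\big]+\<b(t,\xi,\mu),\nabla f(\xi(0))\>,\qquad f\in C_0^\infty(\R^d).$$
With $\mu(t)$ the image of $\mu_t$ under $\xi\mapsto\xi(0)$, the equation is
\begin{equation}\label{FP}\partial_t\mu(t)=L_{t,\mu_t}^*\mu_t.\end{equation}

\begin{defn}
A curve $\mu\in C(\R_+;\PP)$ is a martingale solution of \eqref{FP} if there is a probability measure $P$ on $C([-r_0,\infty);\R^d)$ under which the segment $x_t$ has law $\mu_t$ for each $t$, and
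$$f(x(t))-\int_0^t(L_{s,\mu_s}f)(x_s)\d s$$
is a local martingale for each $f\in C_0^\infty(\R^d)$.
\end{defn}

The definition in \cite{HRW} also asks that $\int_0^t\mu_s(|L_{s,\mu_s}f|)\d s<\infty$. In that case the local martingales are martingales, and their expectations give the weak form of \eqref{FP}. Under the assumptions below this integrability is automatic if $b$ grows at most quadratically. We use local martingales because no growth rate is imposed on the monotone part of $b$.

Fix $0\le m\le d$. Let $\Pi$ be the orthogonal projection onto $H:=\R^m\times\{0\}$, and $\Pi'=I-\Pi$. Let $\alpha,\beta\in(0,1]$. We assume that for every $T_0$ there is $K\ge1$ such that the following hold for $t\le T_0$, $\xi,\eta\in\C$ and $\mu,\nu\in\PP$, where $D:=\|\xi-\eta\|_\infty+\W_2(\mu,\nu)$.

\begin{enumerate}
\item[$(A1)$] (Non-degeneracy on $H$) $(\si\si^*)(t,\xi,\mu)\ge K^{-2}\Pi$.
\item[$(A2)$] (H\"older continuity on $H$)
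\begin{align*}
|\Pi\{\si(t,\xi,\mu)-\si(t,\eta,\nu)\}|&\le K\big(\|\Pi(\xi-\eta)\|_\infty^\alpha+D\big),\\
|\Pi\{b(t,\xi,\mu)-b(t,\eta,\nu)\}|&\le K\big(\|\Pi(\xi-\eta)\|_\infty^\beta+D\big).
\end{align*}
\item[$(A3)$] (Monotonicity on $H^\perp$) $|\Pi'\{\si(t,\xi,\mu)-\si(t,\eta,\nu)\}|\le KD$ and
$$\<\Pi'\{b(t,\xi,\mu)-b(t,\eta,\nu)\},\xi(0)-\eta(0)\>\le KD^2.$$
\item[$(A4)$] (Growth) $b(t,\cdot,\cdot)$ is continuous, $b$ is bounded on bounded sets, and
$$|b(t,0,\mu)|^2+|\si(t,0,\mu)|^2\le K\{1+\mu(\|\cdot\|_\infty^2)\}.$$
\end{enumerate}

The case $m=d$ is that of elliptic noise with H\"older coefficients. For $m=0$, conditions $(A1)$--$(A2)$ are void and $(A3)$--$(A4)$ are equivalent to $(H1)$--$(H3)$ of \cite{HRW}.

\begin{thm}\label{T1}
Assume $(A1)$--$(A4)$ with $\alpha>\frac12$ and $\beta\ge\frac12$. Then \eqref{FP} has exactly one martingale solution from each $\mu_0\in\PP$, and the measure $P$ is unique as well. For every $T>0$ there are $C,\gamma>0$ such that any two martingale solutions satisfy
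\begin{equation}\label{stab}
\sup_{t\le T}\W_2(\mu_t,\nu_t)\le C\big\{\W_2(\mu_0,\nu_0)^\gamma+\W_2(\mu_0,\nu_0)\big\}.
\end{equation}
If $\beta>\frac12$, one can take $\gamma=\alpha\wedge\beta$.
\end{thm}

The next result shows that the range of exponents cannot be enlarged.

\begin{thm}\label{T2}
Let $d=m=1$. In each of the following classes there are bounded coefficients, with $\frac12\le\si\le\frac32$ and $\si$ Lipschitz in $\mu$ for $\W_1$, such that \eqref{FP} has two martingale solutions starting at $\delta_0$:
\begin{enumerate}
\item[$(1)$] $b=0$, and $\si$ is $\frac12$-H\"older in $\xi$;
\item[$(2)$] $\si$ is independent of $\xi$, while $b$ is independent of $\mu$ and $\beta$-H\"older in $\xi$ for every $\beta<\frac12$.
\end{enumerate}
The H\"older and Lipschitz constants are uniform in the other variables. Consequently, for any $1\le m\le d$, conditions $(A1)$--$(A4)$ imply uniqueness if and only if $\alpha>\frac12$ and $\beta\ge\frac12$.
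\end{thm}

\begin{rem}
(a) The exponent $\alpha\wedge\beta$ is optimal. Take $d=m=1$, $b=1\wedge|\xi(-r_0)|^\beta$ and $\si=1+(1\wedge|\xi(-r_0)|^\alpha)$. Starting from the constant path $w\in[0,1]$, the value $X(r_0)$ is Gaussian with mean $w+r_0w^\beta$ and standard deviation $\sqrt{r_0}(1+w^\alpha)$. Its Wasserstein distance from the case $w=0$ is at least $cw^{\alpha\wedge\beta}$.

(b) For $m=0$ and $\alpha=\beta=1$ we recover the well-posedness and the Lipschitz estimate of \cite[Theorem 2.1]{HRW}, but not the explicit constant given there. We do not optimize $\gamma$ when $\beta=\frac12$, and we make no claim about strong solutions.
\end{rem}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Freeze $(\mu_t)$ in the coefficients. The equivalence between local martingale problems and weak solutions identifies the measures $P$ with the laws of weak solutions of \eqref{SDE}, see \cite[\S4.5]{SV} and \cite[\S2]{HRW}. So Theorem \ref{T1} follows from Theorem \ref{T4}.

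The examples are constructed in Section 5. As $\W_1\le\W_2$, the first satisfies $(A1)$--$(A4)$ for all $\alpha\le\frac12$ and all $\beta$, and the second for all $\beta<\frac12$ and all $\alpha$. Adding independent Brownian coordinates covers every $1\le m\le d$.
\end{proof}

\section{A Wasserstein estimate for path dependent SDEs}

In this section and the next, $\alpha>\frac12$, $\beta\ge\frac12$, $T_0\ge1$ and $0<T\le T_0$.

For $\Lambda\ge2$, let $\mathcal R(K,\Lambda)$ be the class of distribution free pairs $(b,\si)$ that satisfy $(A1)$--$(A3)$ with constant $K$ and $(A4)$ with some constant, and for which $\Pi b$ and $\Pi\si$ are $\Lambda$-Lipschitz in $\xi$. For such a pair the equation
\begin{equation}\label{lin}\d X(t)=b(t,X_t)\d t+\si(t,X_t)\d W(t),\qquad X_0=\xi,\end{equation}
is strongly well posed. The point of the next theorem is that $\Lambda$ does not affect the dependence on the coefficients if $\beta>\frac12$, and enters it only through a logarithm if $\beta=\frac12$.

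\begin{thm}\label{T3}
For $\theta\in[0,1]$, let $(b^\theta,\si^\theta)\in\mathcal R(K,\Lambda)$ and $\xi^\theta\in\C$, and let $P^\theta$ be the law of the corresponding solution of \eqref{lin}. Let $\vv_0,\vv\ge0$ and $\lambda\ge1$. Suppose that for all $\theta,\theta',\xi,\eta$ and $t\le T$, with $\delta=|\theta-\theta'|$,
\begin{gather*}
\Lambda\|\xi^\theta-\xi^{\theta'}\|_\infty\le\vv_0\delta,\qquad
|\Pi(b^\theta-b^{\theta'})(t,\xi)|+|(\si^\theta-\si^{\theta'})(t,\xi)|\le\vv\e^{\lambda t}\delta,\\
\<\Pi'\{b^\theta(t,\xi)-b^{\theta'}(t,\eta)\},\xi(0)-\eta(0)\>\le K\|\xi-\eta\|_\infty^2+(\vv\e^{\lambda t}\delta)^2.
\end{gather*}
Then, with $C,\kappa>0$ depending only on $d,K,T_0,\alpha,\beta$,
\begin{equation}\label{main}
\W_{2,T}(P^0,P^1)\le C\e^{\lambda T}\Big[\vv_0+(\vv_0+\vv)\Big\{\lambda^{-\kappa}+1_{\{\beta=1/2\}}\Big(\frac{\log\Lambda}\lambda\Big)^{5/4}\Big\}\Big].
\end{equation}
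\end{thm}

Doubling $K$, we may assume in this section that $\alpha,\beta\le\frac34$. Constants $C$ depend only on $d,K,T_0,\alpha,\beta$ and on auxiliary parameters $p,q,k_0$, which are themselves fixed in terms of these data. In particular they are independent of $\Lambda$.

\subsection{Regularization and a damped equation}

All processes are progressively measurable. A matrix is called $H$-valued if its columns lie in $H$. Exponents $q$ always satisfy $1/q<\alpha-\frac12$, so that $q>4$. We write
$$\|h\|_q=\Big\|\operatorname*{ess\,sup}_{t\le T}|h(t)|\Big\|_{L^q},\qquad [h]_q=\Big\|\Big(\int_0^T|h|^2\d t\Big)^{1/2}\Big\|_{L^q},$$
$$I_kh(t)=I_k^Wh(t)=\int_0^t\e^{-2^k(t-s)}h(s)\d W(s),\qquad k\ge0.$$
Thus $\d I_kh=-2^kI_kh\,\d t+h\,\d W$. Localization in applications of the BDG and Gronwall inequalities is left implicit.

Each auxiliary equation below can be written as a finite system $\d Y=f(t,Y_t)\d t+g(t,Y_t)\d W$. The coefficients may be random and are a.s.\ bounded on bounded sets. Moreover $g$ is Lipschitz, and $f$ is continuous and one-sided Lipschitz as in $(A3)$, with deterministic constants. Such a system has a unique strong solution, cf.\ \cite{MS}. Indeed, after localization, It\^o's formula and the BDG inequality show that the map sending $\bar Y$ to the pathwise solution of
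$$\d Y=f(t,\bar Y_t-\bar Y(t)+Y(t))\d t+g(t,\bar Y_t)\d W$$
is a contraction on short intervals.

\begin{lem}\label{OU}
\begin{enumerate}
\item[$(1)$] $\E\sup_{s\le t}|I_kh(s)|^q\le C2^{k(1-q/2)}\E\int_0^t|h|^q\d s$.
\item[$(2)$] $[I_kh]_q\le C2^{-k/2}[h]_q$ and $\|I_kh\|_q\le C\sqrt{k+1}\,2^{-k/2}\|h\|_{3q}$.
\item[$(3)$] If $|h_k|\le c_k$ for constants with $\sum_k2^{k/2}c_k\le w$, then
$$\E\exp\Big[\frac1{2w^2T_0}\int_0^T\Big|\sum_k2^kI_kh_k\Big|^2\d t\Big]\le2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=I_kh$. It\^o's formula gives
$$\d|Y|^q\le(-q2^k|Y|^q+C|Y|^{q-2}|h|^2)\d t+\d M$$
for a local martingale $M$. By Young's inequality, $2^k\E\int_0^t|Y|^q$ and $\E\int_0^t|Y|^{q-2}|h|^2$ are bounded by the right side of (1). The BDG inequality gives $\E\sup|M|\le\frac12\E\sup|Y|^q+C\E\int_0^t|Y|^{q-2}|h|^2$, and (1) follows.

It\^o's formula for $|Y|^2$ and the BDG inequality give $\|Y\|_q^2+2^k[Y]_q^2\le C[h]_q^2+C\|Y\|_q[h]_q$. This implies the first bound in (2).

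If $|h|\le1$, the drift of $G=\exp(2^k|Y|^2/2)$ is at most
$$2^{k-1}G(1-2\log G)\le2^{k-1}(2-G)\le2^{k-1}.$$
Hence $\E G(t)\le2$ and $\P(\sup G\ge x)\le(1+2^kT)/x$. The first fact gives (3), by Jensen's inequality in $k$ and in $t$. If $\|h\|_{3q}=1$, the second fact applied to $y^{-1}h1_{\{|h|\le y\}}$ gives
$$\P\big(\sup|Y|\ge2y^2\sqrt{k+1}\,2^{-k/2}\big)\le y^{-3q}+(1+T)\e^{-y^2},\qquad y\ge1.$$
Integrating this tail completes (2).
\end{proof}

For $k\ge0$, define $\si_k$ by keeping $\Pi'\si$ and replacing each entry $\varphi$ of $\Pi\si$ by
\begin{equation}\label{infc}
\varphi_k(\xi)=\inf_{\zeta\in\C}\big\{\varphi(\xi+\zeta)+2K2^{k(1-\alpha)}\|\zeta\|_\infty\big\},
\end{equation}
the other variables being fixed. Define $b_k$ in the same way with $\beta$. These maps are measurable because $\C$ is separable. Since $u^\alpha-2^{k(1-\alpha)}u\le2^{-k\alpha}$ for $u\ge0$,
\begin{equation}\label{reg}
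\begin{aligned}
|\si-\si_k|&\le C2^{-k\alpha},&\qquad{\rm Lip}_\xi(\Pi\si_k)&\le C2^{k(1-\alpha)},\\
|b-b_k|&\le C2^{-k\beta},&{\rm Lip}_\xi(\Pi b_k)&\le C2^{k(1-\beta)}.
\end{aligned}
\end{equation}

Now fix $(b,\si)\in\mathcal R(K,\Lambda)$ and $\xi\in\C$. We abbreviate the process $b(t,X_t)$ to $b(X)$, and similarly for other coefficients. Put $\Delta_k=\si_k-\si_{k-1}$ and $\hat b=b-b_0$. These are $H$-valued, and $\Delta_k=0$ for large $k$. Moreover $|\Delta_k|\le C2^{-k\alpha}$, $|\hat b|\le C$ and, with $u=\|\eta-\eta'\|_\infty$,
\begin{equation}\label{pieces}
|\Delta_k(t,\eta)-\Delta_k(t,\eta')|\le C2^{-k\alpha}(1\wedge2^ku),\qquad|\hat b(t,\eta)-\hat b(t,\eta')|\le C(u^\beta\wedge\Lambda u).
\end{equation}

Let $B$ be a Brownian motion and $k_0\ge0$. An \emph{input} is a continuous $H$-valued process $A$ with $A(0)=0$. The \emph{damped equation} with input $A$ is
\begin{equation}\label{damp}
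X(t)=\xi(0)+A(t)+\int_0^tb_0(X)\d s+\int_0^t\si_{k_0}(X)\d B+\sum_{k>k_0}I_k^B(\Delta_k(X))(t),\qquad X_0=\xi.
\end{equation}
It is uniquely solvable: take the nonzero terms of the last sum as additional unknowns. In differential form it reads
\begin{equation}\label{damp2}
\d X=\d A+\{b_0(X)-\Gamma(X)\}\d t+\si(X)\d B,\qquad\Gamma(X):=\sum_{k>k_0}2^kI_k^B(\Delta_k(X)).
\end{equation}
So it has the same noise coefficient as \eqref{lin}. Unlike \eqref{lin}, it is stable uniformly in $\Lambda$.

\begin{lem}\label{Ldamp}
If $X,\bar X$ solve \eqref{damp} with inputs $A,\bar A$, then $\|X-\bar X\|_q\le C\|A-\bar A\|_q$. This remains true if the equation for $\bar X$ has an additional $\R^d$-valued drift bounded by $\|X_t-\bar X_t\|_\infty$.
\end{lem}

\begin{proof}
Let $Z=X-\bar X$ and $J(t)=(\int_0^t\E\|Z_s\|_\infty^q\d s)^{1/q}$. By \eqref{pieces} and Lemma \ref{OU}(1),
$$\big\|\sup_{s\le t}|\Pi Z(s)|\big\|_{L^q}\le\|A-\bar A\|_q+C\Big(1+\sum_k2^{k(1/q-1/2)}2^{k(1-\alpha)}\Big)J(t).$$
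The series converges because $1/q<\alpha-\frac12$. It\^o's formula for $|\Pi'Z|^2$, $(A3)$ and the BDG inequality give $\|\sup_{s\le t}|\Pi'Z(s)|\|_{L^q}\le CJ(t)$. Gronwall's lemma finishes the proof.
\end{proof}

\subsection{Response of the law to an oscillating drift}

Let $P$ be the law of \eqref{lin}, and let $F$ be a bounded Lipschitz function on $C([-r_0,T];\R^d)$. Put
$$\lip F(x)=\lim_{u\downarrow0}{\rm Lip}\big(F|_{\{\|\cdot-x\|_\infty<u\}}\big),\qquad\ell=\|\lip F\|_{L^2(P)}.$$
Suppose that $Y^\delta$ and $\bar Y^\delta$ both tend to $Y$ in probability and that $\|Y^\delta-\bar Y^\delta\|_q\le c\delta$. H\"older's inequality and Fatou's lemma, applied to the bounded difference quotients of $F$, give
\begin{equation}\label{slope}
\limsup_{\delta\downarrow0}\delta^{-1}\E|F(Y^\delta)-F(\bar Y^\delta)|\le c\,\|\lip F(Y)\|_{L^{3/2}}.
\end{equation}

Let $\Sigma=\si^+\Pi$, where $\si^+$ is the Moore--Penrose inverse. By $(A1)$, $\si\Sigma v=v$ and $|\Sigma v|\le K|v|$ for $v\in H$. A \emph{realization} is a solution $(X,W)$ of \eqref{lin} on any filtered probability space. For an $H$-valued process $g$ on that space, set
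$$\D(g)=\E\Big[F(X)\int_0^T\<\Sigma(X)g,\d W\>\Big].$$
This is the first order change of $P(F)$ when the drift $g$ is added. All bounds on $\D$ below hold for every realization.

We will repeatedly meet the following situation. Under a probability $\Q$,
\begin{equation}\label{pert}\d X=\{b(X)+r\}\d t+\si(X)\d B,\qquad X_0=\xi,\end{equation}
with $r$ $H$-valued. For $p\ge4$, call $r$ \emph{$p$-tame} if $\E_\Q\exp(3p^2K^2\int_0^T|r|^2\d t)\le C$. In that case, with $\Sigma=\Sigma(X)$ and $\mathcal E$ the stochastic exponential, define
\begin{equation}\label{gir}
R=\mathcal E\Big(-\int\<\Sigma r,\d B\>\Big),\quad L=\frac1R,\quad\P=R(T)\Q,\quad W=B+\int\Sigma r\,\d t.
\end{equation}
By Girsanov's theorem, $(X,W)$ is a realization under $\P$. The Cauchy--Schwarz and Doob inequalities give $\E_\Q\sup_t(R^p+L^p)\le C$. Hence, by H\"older's inequality,
\begin{equation}\label{32}
\E_\Q\big[\lip F(X)^{3/2}\big]\le\ell^{3/2}\big(\E_\Q L(T)^3\big)^{1/4}\le C\ell^{3/2}.
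\end{equation}
Likewise, in the norms $\|\cdot\|_q$ and $[\cdot]_q$ we may exchange $\P$ and $\Q$, or remove a factor $R$ or $L$, at the price of doubling $q$, provided $p$ is large in terms of $q$.

By Lemma \ref{OU}(3), a drift $g+\sum_k2^kI_k^Bh_k$ is $p$-tame if $\int_0^T|g|^2\d t\le C$ a.s.\ and $\sum_k2^{k/2}\sup_{t,\omega}|h_k|$ is small in terms of $p$. Since $\alpha>\frac12$, this covers sums over $k>k_0$ with $|h_k|\le2\sup|\Delta_k|$, for $k_0$ large. In each proof we choose first the exponents $q$, then $p$, then $k_0$.

\begin{lem}\label{L0}
There is $q$ such that $|\D(g)|\le C\ell\sqrt{T-s}\,[g]_q$ whenever $g$ vanishes on $[0,s)$.
\end{lem}

\begin{proof}
Since $X$ is adapted to $W$, replacing $g(t)$ by $\E[g(t)|W]=\E[g(t)|W(u),u\le t]$ leaves $\D(g)$ unchanged and does not increase $[g]_q$. So we may assume that $g$ is a functional of $W$, and use any realization.

Let $X$ solve \eqref{damp} under $\Q$ with $A=0$. It satisfies \eqref{pert} with the $p$-tame drift $r=-\hat b(X)-\Gamma(X)$. We use the realization \eqref{gir}. For $M=\int\<\Sigma g,\d W\>$, It\^o's formula gives $\d(RM)=\<v,\d B\>$, where $v=\Sigma\tilde g$ and $\tilde g=R(g-Mr)$. Thus $\D(g)=\E_\Q[F(X)\int_0^T\<v,\d B\>]$. As $\tilde g$ vanishes on $[0,s)$, for any $q_0$ there is $q$ with
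$$\Big\|\int_0^T|\tilde g|\d t\Big\|_{L^{q_0}(\Q)}\le C\sqrt{T-s}\,[g]_q.$$
It therefore suffices to prove, for every $H$-valued $\tilde g$ and $v=\Sigma(X)\tilde g$, that
\begin{equation}\label{bis}
\Big|\E_\Q\Big[F(X)\int_0^T\<v,\d B\>\Big]\Big|\le C\ell\,\Big\|\int_0^T|\tilde g|\d t\Big\|_{L^{q_0}(\Q)}.
\end{equation}

By truncation we may take $\tilde g$ bounded. Let $X^\delta$ solve \eqref{damp} with zero input and with $B+\delta\int v\,\d t$ in place of $B$. Relative to $B$, it solves \eqref{damp} with the input
$$A^\delta(t)=\delta\int_0^t\Big\{\si_{k_0}(X)v+\sum_{k>k_0}\e^{-2^k(t-u)}\Delta_k(X^\delta)v\Big\}\d u$$
and the additional drift $\delta\{\si_{k_0}(X^\delta)-\si_{k_0}(X)\}v$. Since $\si_{k_0}(X)v=\tilde g-\sum_{k>k_0}\Delta_k(X)v$, the input is $H$-valued and $|A^\delta|\le C\delta\int_0^T|\tilde g|\d t$. For small $\delta$, Lemma \ref{Ldamp} yields
$$\|X^\delta-X\|_{q_0}\le C\delta\Big\|\int_0^T|\tilde g|\d t\Big\|_{L^{q_0}(\Q)}.$$
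Uniqueness in law for \eqref{damp} gives $\E_\Q[F(X^\delta)\mathcal E(-\delta\int\<v,\d B\>)(T)]=\E_\Q F(X)$. So the expectation in \eqref{bis} is the limit of $\delta^{-1}\E_\Q[F(X^\delta)-F(X)]$, and \eqref{bis} follows from \eqref{slope} and \eqref{32}.
\end{proof}

The next lemma expresses a finite change of the drift through $\D$.

\begin{lem}\label{Lcomp}
There are $p,q$ with the following property. Let \eqref{pert} hold with a $p$-tame drift $r=g+\sum_k2^kI_k^Bh_k$, where the sum is finite and $g,h_k$ are bounded and $H$-valued. Then, for the realization \eqref{gir} and with norms taken under $\Q$,
$$\Big|\E_\Q F(X)-P(F)-\D(Lg)-\sum_k\D\big(2^kI_k^W(Lh_k)\big)\Big|\le C\ell\,[r]_q\sum_k\sqrt{k+1}\,\|h_k\|_q.$$
\end{lem}

\begin{proof}
Since $\d L=L\<\Sigma r,\d W\>$, we have $\E_\Q F(X)-P(F)=\D(Lr)$. For $Y_k=I_k^Bh_k$, It\^o's formula gives
$$\d(LY_k)=-2^kLY_k\,\d t+L\{h_k+Y_k(\Sigma r)^*\}\d W.$$
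Thus $LY_k=I_k^W(Lh_k)+I_k^W(LY_k(\Sigma r)^*)$. By Lemmas \ref{L0} and \ref{OU}(2), for suitable $q'<q$,
$$\big|\D\big(2^kI_k^W(LY_k(\Sigma r)^*)\big)\big|\le C\ell\,2^{k/2}\|Y_k\|_{q'}[r]_{q'}\le C\ell\sqrt{k+1}\,\|h_k\|_q[r]_q.$$
Summing over $k$ proves the claim.
\end{proof}

For $\vartheta\in(0,\frac12]$, let $S(\vartheta)$ be the following statement: there are $q,C$ such that
$$|\D(2^kI_kh)|\le C\ell\,2^{k\vartheta}\|h\|_q$$
for all $k\ge0$, all realizations and all $H$-valued $h$. Lemmas \ref{L0} and \ref{OU}(2) give $S(\frac12)$. To lower $\vartheta$, we show that a drift with a small primitive has a small effect.

\begin{lem}\label{Lboot}
Assume $S(\vartheta)$ and put $a=\alpha-\vartheta\in(0,\frac34)$. There is $q$ such that every absolutely continuous $H$-valued process $U$ vanishing on $[0,s]$ satisfies
$$|\D(\dot U)|\le C\ell\Big\{[\dot U]_q^{1-a}\|U\|_q^a+(T-s)\min\big([\dot U]_q^{1-\beta}\|U\|_q^\beta,\ \Lambda\|U\|_q\big)\Big\}.$$
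\end{lem}

\begin{proof}
Let $\psi(u)=u^a+(T-s)(u^\beta\wedge\Lambda u)$ and $M=\int\<\Sigma(X)\dot U,\d W\>$. Write $\P_0$ for the probability of the given realization.

(a) Suppose first that $\int_0^T|\dot U|^2\d t\le1$ and $|M|\le\frac12$ a.s. We show that, for a large $q_1$,
\begin{equation}\label{atom}|\D(\dot U)|\le C\ell\,\psi(u),\qquad u:=\|U\|_{q_1}\le\sqrt T.\end{equation}
Put $N=1+M\in[\frac12,\frac32]$, $\Q=N(T)\P_0$ and $V=\int N^{-1}\dot U\d t$. Then $B=W-\int\Sigma(X)\dot V\d t$ is a $\Q$-Brownian motion, and
$$\D(\dot U)=\E_\Q F(X)-P(F),\qquad\d X=\d V+b(X)\d t+\si(X)\d B.$$
We have $V=U/N-\int U\,\d(1/N)$, and $1/N$ is a $\Q$-martingale with quadratic variation at most $C$. Hence $\|V\|_{q_1}\le Cu$.

By \eqref{damp2}, $X$ solves the damped equation with input $A=V+\int\{\hat b(X)+\Gamma(X)\}\d t$. For $\theta\in[0,1]$, let $X^\theta$ be the solution with input $A-\theta V$. Then $X^0=X$, and $X^\theta=X$ on $[0,s]$. Lemma \ref{Ldamp} gives
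\begin{equation}\label{flow}\|X^\theta-X^{\theta'}\|_{q_1}\le Cu|\theta-\theta'|.\end{equation}
Moreover $X^\theta$ satisfies \eqref{pert} with the $p$-tame drift
$$r^\theta=(1-\theta)\dot V+\hat b(X)-\hat b(X^\theta)+\Gamma(X)-\Gamma(X^\theta).$$
By \eqref{flow}, \eqref{slope} and \eqref{32}, the Lipschitz function $\theta\mapsto\E_\Q F(X^\theta)$ has derivative bounded by $C\ell u$. Therefore
$$|\E_\Q F(X)-\E_\Q F(X^1)|\le C\ell u\le C\ell u^a.$$

Next, $r^1=g+\sum_{k>k_0}2^kI_k^Bh_k$ with $g=\hat b(X)-\hat b(X^1)$ and $h_k=\Delta_k(X)-\Delta_k(X^1)$. The process $g$ vanishes on $[0,s]$, and $[r^1]_{q_1}\le C$. By \eqref{pieces} and \eqref{flow},
$$\|g\|_{q_1}\le C(u^\beta\wedge\Lambda u),\qquad\|h_k\|_{q_1}\le C2^{-k\alpha}(1\wedge2^ku).$$
Apply Lemma \ref{Lcomp} to $X^1$, and estimate its terms by Lemma \ref{L0} and $S(\vartheta)$. For $q_1$ large this gives
$$|\E_\Q F(X^1)-P(F)|\le C\ell\Big\{(T-s)(u^\beta\wedge\Lambda u)+\sum_k2^{-ka}(1\wedge2^ku)\Big\}\le C\ell\,\psi(u).$$
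This proves \eqref{atom}.

(b) In general, take $q>4q_1/(a\wedge\beta)$. By homogeneity we may assume $[\dot U]_q=1$. Let $\tau_0=0$ and
$$\tau_{i+1}=T\wedge\inf\Big\{t\ge\tau_i:\ |M(t)-M(\tau_i)|\ge\tfrac12\ \text{ or }\int_{\tau_i}^t|\dot U|^2\ge1\Big\}.$$
On $\{\tau_i<T\}$ we have $i\le\int_0^T|\dot U|^2\d t+4\sum_j|M(\tau_{j+1})-M(\tau_j)|^2$. By Burkholder's inequality the right side has $L^{q/2}$-norm at most $C$. So $\P_0(\tau_i<T)\le C(1+i)^{-q/2}$.

Each $U_i=U(\cdot\wedge\tau_{i+1})-U(\cdot\wedge\tau_i)$ is covered by (a), and
$$\|U_i\|_{q_1}\le2\|U\|_{2q_1}\P_0(\tau_i<T)^{1/(2q_1)}\le C\|U\|_q(1+i)^{-q/(4q_1)}.$$
Since $\psi(cu)\le(c^{a\wedge\beta}\vee c)\psi(u)$, summing \eqref{atom} over $i$ gives $|\D(\dot U)|\le C\ell\,\psi(\|U\|_q)$, as required.
\end{proof}

\begin{lem}\label{Lwin}
There is $q$ with the following property. If $h$ is $H$-valued and vanishes outside $[s,s+\rho]$, where $0\le s\le T$ and $0<\rho\le T_0$, then
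$$\sup_k|\D(2^kI_kh)|\le C\ell\,\|h\|_q\big\{\rho^{1/8}+1_{\{\beta=1/2\}}(T-s)\rho^{1/4}(\log\Lambda)^{5/4}\big\}.$$
\end{lem}

\begin{proof}
Assume $S(\vartheta)$, let $a,q$ be as in Lemma \ref{Lboot}, and normalize $\|h\|_{3q}=1$. The processes $U_j=I_{j-1}h-I_jh$, $j\ge1$, are absolutely continuous, with
$$\dot U_j=2^jI_jh-2^{j-1}I_{j-1}h,\qquad 2^kI_kh=I_0h+\sum_{j=1}^k\dot U_j.$$
By Lemma \ref{OU}(2), $[\dot U_j]_q\le C(2^j\rho)^{1/2}$ and $\|U_j\|_q\le C(j2^{-j})^{1/2}$. Lemma \ref{L0} gives $|\D(I_0h)|\le C\ell\rho^{1/2}$, and Lemma \ref{Lboot} gives
\begin{equation}\label{scale}
|\D(\dot U_j)|\le C\ell\Big\{\rho^{\frac{1-a}2}j^{\frac a2}2^{j(\frac12-a)}+(T-s)\min\Big(\rho^{\frac{1-\beta}2}j^{\frac\beta2}2^{j(\frac12-\beta)},\ \Lambda j^{\frac12}2^{-\frac j2}\Big)\Big\}.
\end{equation}

Take $s=0$ and $\rho=T_0$, and sum over $j\le k$. Since $\beta\ge\frac12$, we obtain $S(\vartheta')$ for every $\vartheta'>(\frac12-a)^+=(\vartheta-\alpha+\frac12)^+$. Starting from $S(\frac12)$, finitely many such steps lead to some $\vartheta<\alpha-\frac12$. We may thus use \eqref{scale} with $a>\frac12$.

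The first terms in \eqref{scale} then sum to at most $C\rho^{1/8}$. If $\beta>\frac12$, so do the minima. If $\beta=\frac12$, the minima with $j\le8\log_2\Lambda$ sum to at most $C\rho^{1/4}(\log\Lambda)^{5/4}$. For larger $j$, bound the minimum by the geometric mean of its two arguments. This is at most $\rho^{1/8}j^{3/8}2^{-j/8}$, which is summable.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We use the following generalized coupling. Given an It\^o process $\d\bar X=\bar b(t)\d t+\bar\si(t)\d B$ and $k\ge0$, define $X$ by $X_0=\xi$ and
\begin{equation}\label{shadow}
\begin{gathered}
\d X=\{b(X)-g-2^kI_k^Bh\}\d t+\si(X)\d B,\\
g=\Pi\{b(X)-\bar b\},\qquad h=\Pi\{\si(X)-\bar\si\}.
\end{gathered}
\end{equation}
Then $Z=X-\bar X$ satisfies
\begin{equation}\label{PiZ}\Pi Z(t)=\Pi Z(0)+I_k^Bh(t).\end{equation}
For a stopping time $\tau$, put $g^\tau=g1_{[0,\tau]}$ and $h^\tau=h1_{[0,\tau]}$. Let $\tilde X$ solve \eqref{pert} with
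\begin{equation}\label{rtau}r=-g^\tau-2^kI_k^Bh^\tau.\end{equation}
By pathwise uniqueness, $\tilde X=X$ on $\{\tau>T\}$.

\medskip
(a) Let $c$ denote the right side of \eqref{main}. We claim that for each $\theta$ and each bounded Lipschitz $F$,
\begin{equation}\label{resp}
\limsup_{\theta'\to\theta}\frac{|P^{\theta'}(F)-P^\theta(F)|}{|\theta'-\theta|}\le c\,\|\lip F\|_{L^2(P^\theta)}.
\end{equation}
Write $(\xi,b,\si)$ for the data at $\theta$, and $\delta=|\theta'-\theta|$. Let $X^\theta$ and $\bar X=X^{\theta'}$ be the solutions driven by one Brownian motion $B$ under $\Q$. The usual Gronwall estimate gives
\begin{equation}\label{crude}\|X^{\theta'}-X^\theta\|_q\le C'\delta,\end{equation}
where constants $C'$ may depend on everything except $\theta,\theta'$.

Fix a large $q$, and then $k$ with $\Lambda2^{k(1/q-1/2)}\le1$. Define $X$ by \eqref{shadow}, and put
$$z(t)=\sup_{-r_0\le s\le t}\big(\Lambda|\Pi Z(s)|+|Z(s)|\big).$$
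Changing the two components of the path one at a time, we obtain $|g(t)|+|h(t)|\le Cz(t)+\vv\e^{\lambda t}\delta$. Apply Lemma \ref{OU}(1) to \eqref{PiZ}, and It\^o's formula to $|\Pi'Z|^2$. This gives
$$\E_\Q z(t)^q\le C(\vv_0\delta)^q+C\int_0^t\big\{\E_\Q z(s)^q+(\vv\e^{\lambda s}\delta)^q\big\}\d s.$$
By Gronwall's lemma,
\begin{equation}\label{z}\|z(t)\|_{L^q}\le C\delta\big(\vv_0+\lambda^{-1/q}\vv\e^{\lambda t}\big).\end{equation}
In particular $X$ and $\bar X$ both tend to $X^\theta$ as $\delta\to0$. So \eqref{slope} yields
\begin{equation}\label{part1}
\limsup_{\delta\to0}\delta^{-1}|P^{\theta'}(F)-\E_\Q F(X)|\le C\ell\big(\vv_0+\lambda^{-1/q}\vv\e^{\lambda T}\big).
\end{equation}

Take $\tau=\inf\{t\ge0:z(t)\ge\sqrt\delta\}$. By \eqref{z}, $\Q(\tau\le T)=o(\delta)$, so $\E_\Q F(X)=\E_\Q F(\tilde X)+o(\delta)$. For small $\delta$ we have $|g^\tau|+|h^\tau|\le C'\sqrt\delta$, so the drift \eqref{rtau} is $p$-tame. Also $\|h^\tau\|_q+[r]_q\le C'\delta$. Lemma \ref{Lcomp}, applied to $\tilde X$, now gives
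$$\E_\Q F(X)-P^\theta(F)=-\D(Lg^\tau)-\D\big(2^kI_k^W(Lh^\tau)\big)+o(\delta).$$

Cut $[0,T]$ into the nonempty intervals $E_i=[0,T]\cap(T-\frac{i+1}\lambda,T-\frac i\lambda]$, $i\ge0$. By \eqref{z},
$$\|g^\tau1_{E_i}\|_q+\|h^\tau1_{E_i}\|_q\le C\delta(\vv_0+\vv)\e^{\lambda T-i}.$$
We use the linearity of $\D$ and apply Lemmas \ref{L0} and \ref{Lwin} on each $E_i$, with $\rho=1/\lambda$ and $T-s\le(i+1)/\lambda$. It follows that $|\E_\Q F(X)-P^\theta(F)|$ is at most
$$C\ell\delta(\vv_0+\vv)\e^{\lambda T}\sum_{i\ge0}\e^{-i}\Big\{\lambda^{-1/8}+1_{\{\beta=1/2\}}(i+1)\Big(\frac{\log\Lambda}\lambda\Big)^{5/4}\Big\}+o(\delta).$$
Together with \eqref{part1}, this proves \eqref{resp} with $\kappa=\frac1q\wedge\frac18$.

\medskip
(b) We pass from \eqref{resp} to \eqref{main} by the duality argument of \cite{K}; see also \cite{ACD}. For bounded Lipschitz $f$, let $f_0=f$ and
$$f_\theta(x)=\inf_y\Big\{f(y)+\frac{\|x-y\|_\infty^2}{2\theta}\Big\},\qquad\theta>0.$$
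These functions are uniformly bounded and uniformly Lipschitz, and they depend continuously on $\theta$ in the uniform norm. They satisfy
\begin{equation}\label{HL}f_{\theta+\delta}\le f_\theta-\frac{\theta\delta}{2(\theta+\delta)}(\lip f_\theta)^2.\end{equation}
To see this, choose $x_n,x_n'\to x$ with $(f_\theta(x_n')-f_\theta(x_n))/\|x_n'-x_n\|_\infty\to\lip f_\theta(x)$. Let $y_n$ attain the infimum for $f_\theta(x_n)$ up to $o(\|x_n'-x_n\|_\infty)$. Then $(y_n)$ is a minimizing sequence for $f_\theta(x)$. Testing $f_\theta(x_n')$ with $y_n$ shows that $\liminf\|x-y_n\|_\infty\ge\theta\lip f_\theta(x)$. Testing $f_{\theta+\delta}(x)$ with $y_n$ then gives \eqref{HL}.

Now write
$$P^\theta(f_{\theta+\delta})-P^{\theta-\delta}(f_\theta)=P^\theta(f_{\theta+\delta}-f_\theta)+(P^\theta-P^{\theta-\delta})(f_\theta).$$
Divide by $\delta$, integrate over $\theta\in[\delta,1]$ and let $\delta\downarrow0$. By \eqref{crude}, the left side tends to $P^1(f_1)-P^0(f)$, and the integrand on the right is bounded above. With $\ell_\theta=\|\lip f_\theta\|_{L^2(P^\theta)}$, Fatou's lemma, \eqref{HL} and \eqref{resp} give
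$$P^1(f_1)-P^0(f)\le\int_0^1\big(c\,\ell_\theta-\tfrac12\ell_\theta^2\big)\d\theta\le\tfrac12c^2.$$
By Kantorovich duality, the supremum of the left side over $f$ is $\frac12\W_{2,T}(P^0,P^1)^2$. \qed

\section{Well-posedness of path-distribution dependent SDEs}

Weak solutions of \eqref{SDE} are required to satisfy $\L_{X_\cdot}\in C(\R_+;\PP)$.

\begin{thm}\label{T4}
Under the assumptions of Theorem \ref{T1}, equation \eqref{SDE} has a weak solution, unique in law, for each initial law in $\PP$. The segment laws satisfy \eqref{stab}, with $\gamma=\alpha\wedge\beta$ if $\beta>\frac12$.
\end{thm}

We return to the original exponents $\alpha,\beta\le1$ and put $\gamma_0=\alpha\wedge\beta$. Define $(b_n,\si_n)$ by \eqref{infc} for each fixed $(t,\mu)$, so that \eqref{reg} holds. Their regularized entries are infima of translates, so they inherit $(A2)$. Also
$$|\si_n^*v|\ge|\si^*v|-C2^{-n\alpha}|\Pi v|,\qquad v\in\R^d.$$
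Hence there is $n_0\ge1$ such that the pairs $(b_n,\si_n)$, $n\ge n_0$, and their convex combinations satisfy $(A1)$--$(A4)$ with one constant, which we again call $K$. With the measure frozen, $(b_n,\si_n)$ belongs to $\mathcal R(K,\Lambda_n)$, where $\Lambda_n=C2^{n(1-\gamma_0)}$.

For $\mu\in C([0,T];\PP)$, let $\Phi_n\mu$ be the law of the solution with coefficients $(b_n,\si_n)(t,\cdot,\mu_t)$ and initial law $\mu_0$. It has a finite second moment, by It\^o's formula and the BDG inequality. For a constant $\lambda_*\ge1$, put
$$(e_n,\lambda_n)=\begin{cases}(2^{-n\gamma_0},\ \lambda_*),&\beta>\frac12,\\(n^{5/4}2^{-n/2},\ \lambda_*n),&\beta=\frac12,\end{cases}
\qquad d_n(\mu,\nu)=\sup_{t\le T}\e^{-\lambda_nt}\W_2(\mu_t,\nu_t).$$

\begin{lem}\label{Lfix}
There are $\lambda_*,C$ such that the following hold for $n\ge n_0$, $t\le T$ and $\mu,\nu\in C([0,T];\PP)$.
\begin{enumerate}
\item[$(1)$] $\e^{-\lambda_nt}\W_{2,t}(\Phi_n\mu,\Phi_n\nu)\le\frac12d_n(\mu,\nu)+C2^{n(1-\gamma_0)}\W_2(\mu_0,\nu_0)$.
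\item[$(2)$] $\W_{2,T}(\Phi_n\mu,\Phi_{n+1}\mu)\le Ce_n$.
\item[$(3)$] If $P$ is the law of a weak solution with coefficients $(b,\si)(t,\cdot,\mu_t)$ and initial law $\mu_0$, then $\W_{2,T}(P,\Phi_n\mu)\le Ce_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose optimal couplings $\pi_s$ of $\mu_s$ and $\nu_s$, measurably in $s$ \cite[Corollary 5.22]{V}. Let $\mu_s^\theta$ be the image of $\pi_s$ under $(\xi,\eta)\mapsto(1-\theta)\xi+\theta\eta$. Then
$$\W_2(\mu_s^\theta,\mu_s^{\theta'})\le|\theta-\theta'|\e^{\lambda_ns}d_n(\mu,\nu).$$
Theorem \ref{T3} applies to the coefficients $(b_n,\si_n)(s,\cdot,\mu_s^\theta)$ and the initial values $(1-\theta)\xi+\theta\eta$, with
$$\lambda=\lambda_n,\qquad\vv=Cd_n(\mu,\nu),\qquad\vv_0=\Lambda_n\|\xi-\eta\|_\infty.$$
As $\log\Lambda_n\le Cn$, the expression in braces in \eqref{main} is small, uniformly in $n$, when $\lambda_*$ is large. Now take the $L^2(\pi_0)$-norm in $(\xi,\eta)$ and use the convexity of $\W_{2,t}^2$.

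(2) Apply Theorem \ref{T3} to the linear interpolation between the two pairs of coefficients, with $\lambda=1$, $\vv_0=0$ and $\vv=C2^{-n\gamma_0}$. Then integrate over the initial value.

(3) By (2), it suffices to show that $\Phi_n\mu\to P$ weakly. This is the argument of \cite{KS}, adapted to our setting. Let $(\bar X,B)$ be the weak solution, under $\Q$. Define $X$ by \eqref{shadow} for the frozen pair $(b_n,\si_n)$, with $k=n$ and $X_0=\bar X_0$. Let $\tau=\inf\{t:|Z(t)|\ge2^{-n}\}$. Then $|h^\tau|\le C2^{-n\alpha}$ and $|g^\tau|\le C2^{-n\beta}$.

By \eqref{PiZ}, Lemma \ref{OU}(2), and Gronwall's lemma for $\Pi'Z$,
$$\|Z(\cdot\wedge\tau)\|_q\le C\sqrt n\,2^{-n(\alpha+1/2)}=o(2^{-n}).$$
So $\Q(\tau\le T)\to0$, and $\tilde X\to\bar X$ in probability. For large $n$ the drift \eqref{rtau} is $4$-tame, and $\tilde X$ has law $\Phi_n\mu$ under the measure $\P$ of \eqref{gir}. The relative entropy of $\Q$ with respect to $\P$ is at most
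$$C[r]_q^2\le C\big(2^{-2n\beta}+2^{n(1-2\alpha)}\big)\to0.$$
Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $\beta>\frac12$, take $T=T_0$. If $\beta=\frac12$, take $T=(\log2)/(8\lambda_*)$, so that $\e^{\lambda_nT}=2^{n/8}$. In both cases $\sum_n\e^{\lambda_nT}e_n<\infty$. For laws on $C([-r_0,T];\R^d)$, put
$$D_n(P,P')=\sup_{t\le T}\e^{-\lambda_nt}\W_{2,t}(P,P').$$
This dominates the distance $d_n$ between their curves of segment laws.

(a) \emph{Uniqueness and stability on $[0,T]$.} Let $P,P'$ be the laws of two solutions, and $w=\W_2(\mu_0,\nu_0)$. Lemma \ref{Lfix}(1),(3) give
$$D_n(P,P')\le\tfrac12D_n(P,P')+C(e_n+2^{n(1-\gamma_0)}w).$$
Hence
$$\W_{2,T}(P,P')\le C\e^{\lambda_nT}\big(e_n+2^{n(1-\gamma_0)}w\big),\qquad n\ge n_0.$$
If $w=0$, letting $n\to\infty$ gives $P=P'$. Otherwise take the least $n\ge n_0$ with $2^{-n}\le w$. The bound becomes $C(w^{\gamma_0}+w)$ for $\beta>\frac12$, and is at most $C(w^{1/4}+w)$ for $\beta=\frac12$.

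(b) \emph{Existence on $[0,T]$.} By Lemma \ref{Lfix}(1), the map sending $\mu$ to the segment laws of $\Phi_n\mu$ is a $d_n$-contraction on curves starting at $\mu_0$. Let $\mu^n$ be its fixed point, and $P_n=\Phi_n\mu^n$. By Lemma \ref{Lfix}(1),(2),
$$D_n(P_n,P_{n+1})\le\tfrac12D_n(P_n,P_{n+1})+Ce_n.$$
So $P_n$ converges in $\W_{2,T}$ to some $P$, and $\mu^n_t$ converges uniformly to the segment law $\mu_t$ of $P$. Whenever $x^n\to x$ uniformly, $(b_n,\si_n)(t,x^n_t,\mu^n_t)\to(b,\si)(t,x_t,\mu_t)$, boundedly in $t$. The local martingale problem therefore passes to the limit, and $P$ is the law of a weak solution.

(c) If $\beta>\frac12$ we are done, since $T_0$ is arbitrary. If $\beta=\frac12$, the step $T$ and the constants do not depend on the initial law, and are uniform for starting times in a bounded interval. Concatenation gives a global solution. Applying (a) on $j$ successive intervals gives uniqueness of $(\mu_t)$, and \eqref{stab} with $\gamma=4^{-j}$. Finally, $(\mu_t)$ determines $P$ by Lemma \ref{Lfix}(3).
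\end{proof}

\section{Non-uniqueness}

We now construct the examples of Theorem \ref{T2}. A path reveals its past volatility through its fine oscillations; for delay equations this was exploited in \cite{S}. Our coefficients use this to amplify a small excess volatility, which the law then passes on to the next time interval.

Let $t_n=n^{-5/4}$ and $s_n=2\sum_{j>n}t_j$. Consider the consecutive intervals
$$E_n=[s_n,s_n+t_n),\qquad E_n'=[s_n+t_n,s_{n-1}),\qquad n\ge n_1.$$
Each has length $t_n$, and they accumulate at $0$. We take $n_1$ large, and in particular $s_{n_1-1}\le r_0$. For $t$ in these intervals, a function of $x|_{[0,t]}$ is then a function of the segment $x_t$, and we regard it as such. Outside these intervals we put $b=0$ and $\si=1$.

Let $c_0=\sqrt{2/\pi}$ and $\phi(u)=(-3)\vee(u\wedge3)$. For $1\le k\le n$, define
$$S_{n,k}(x)=t_n^{-1/2}\sum_{i=1}^{4^k}\big|x(s_n+i4^{-k}t_n)-x(s_n+(i-1)4^{-k}t_n)\big|-c_02^k,\qquad\phi_{n,k}=\phi\circ S_{n,k}.$$

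\begin{lem}\label{Ldet}
We have $|\phi_{n,k}(x)-\phi_{n,k}(y)|\le6\min(1,4^kt_n^{-1/2}\|x-y\|_\infty)$. For a Brownian motion $W$,
$$\E\phi_{n,k}((1+2^{-n})W)-\E\phi_{n,k}(W)\ge2^{k-n}/8.$$
\end{lem}

\begin{proof}
The first bound is immediate. The variable $S=S_{n,k}(W)$ has mean $0$ and variance $1-2/\pi$, so $\P(|S|\le1)\ge\frac12$. Moreover
$$S_{n,k}((1+2^{-n})W)-S=2^{-n}(S+c_02^k)\ge0.$$
On $\{|S|\le1\}$ this increment lies in $[2^{k-n}/4,2]$, so both values lie where $\phi$ is the identity. Since $\phi$ is nondecreasing, the claim follows.
\end{proof}

In both examples we specify a function $G_n$ of the increments on $\overline{E_n}$, a $2$-Lipschitz function $f_n$ of the path on $\overline{E_n'}$, and a constant $m_n$. We then put
\begin{equation}\label{feed}
b=0,\qquad\si(t,\xi,\mu)=1+\min\big\{2^{-n},(\mu(f_{n+1})-m_{n+1})^+\big\},\qquad t\in E_n.
\end{equation}
This makes sense because $E'_{n+1}$ precedes $E_n$. It is independent of $\xi$ and $2$-Lipschitz for $\W_1$.

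\medskip\noindent\textbf{Example (1).} On $E_n'$ put $b=0$ and $\si=1+G_n$, where
$$G_n=t_n^{1/4}\sum_{k=1}^n2^{-k}\phi_{n,k},\qquad f_n(x)=|x(s_{n-1})-x(s_n+t_n)|,\qquad m_n=c_0\sqrt{t_n}\,\{1+\E G_n(W)\}.$$
We have $|G_n|\le3t_n^{1/4}\le\frac12$ for $n_1$ large. With $u=t_n^{-1/2}\|x-y\|_\infty$, Lemma \ref{Ldet} gives
$$|G_n(x)-G_n(y)|\le6t_n^{1/4}\sum_k\min(2^{-k},2^ku)\le24\|x-y\|_\infty^{1/2}.$$
So $\si$ has the required regularity.

For $\iota\in\{0,1\}$, define $X^\iota$ by $X_0^\iota=0$ and
$$\d X^\iota=(1+\iota2^{-n})\d W\ \text{ on }E_n,\qquad\d X^\iota=\big\{1+G_n((1+\iota2^{-n})W)\big\}\d W\ \text{ on }E_n',$$
with $\d X^\iota=\d W$ elsewhere. Then $G_n(X^\iota)=G_n((1+\iota2^{-n})W)$, so \eqref{SDE} holds on each $E_n'$. By independence of increments, $\E f_n(X^0)=m_n$. By Lemma \ref{Ldet}, for $n_1$ large,
$$\E f_n(X^1)-m_n\ge\frac{c_0}8\,n\,t_n^{3/4}2^{-n}=\frac{c_0}8\,n^{1/16}2^{-n}\ge2^{-(n-1)}.$$
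Thus \eqref{feed}, evaluated at $\L_{X_t^\iota}$, gives $\si=1+\iota2^{-n}$ on $E_n$. Both $X^0$ and $X^1$ solve \eqref{SDE}. Their increments over $E_n$ have different variances, so their segment laws differ.

\medskip\noindent\textbf{Example (2).} On $E_n'$ put $\si=1$ and $b=G_n$, where
$$G_n=n^22^{-n}\phi_{n,n},\qquad f_n(x)=x(s_{n-1})-x(s_n+t_n),\qquad m_n=t_n\E G_n(W).$$
The drift is bounded. By Lemma \ref{Ldet}, the $\beta$-H\"older constant of $G_n$ is at most $6n^22^{-n}(4^nt_n^{-1/2})^\beta$, which is bounded in $n$ for every $\beta<\frac12$.

Define $X^\iota$ as before, except that $\d X^\iota=G_n((1+\iota2^{-n})W)\d t+\d W$ on $E_n'$. Then $\E f_n(X^0)=m_n$, while for $n_1$ large
$$\E f_n(X^1)-m_n\ge\tfrac18n^2t_n2^{-n}=\tfrac18n^{3/4}2^{-n}\ge2^{-(n-1)}.$$
Again $X^0$ and $X^1$ solve \eqref{SDE} and have different segment laws. \qed

\begin{rem}
In both examples, the equation obtained by freezing any curve $(\mu_t)$ has a unique strong solution, because its increments on each $E_n\cup E_n'$ are explicit functions of $W$. The loss of uniqueness is thus caused by the nonlinearity alone.
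\end{rem}

\end{document}
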